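\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Eu}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{abstract}
For every $n\ge2$ we construct a compact HKT manifold of dimension
$4n$ whose Obata connection has restricted holonomy equal to
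$SL(n,\mathbb H)$. It has an infinite cyclic cover with holonomy
exactly $SL(n,\mathbb H)$, carrying a balanced HKT metric for which
the deck transformations are homotheties. We also realize
$Sp(n-1,1)$ as the restricted Obata holonomy of a compact HKT
manifold for every $n\ge2$.
\end{abstract}

\title[Restricted holonomy $SL(n,\mathbb H)$]
{Compact HKT manifolds with restricted holonomy $SL(n,\mathbb H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

A hypercomplex manifold of dimension $4n$ has exactly one
torsion-free connection making its complex structures parallel, the
Obata connection \cite{Ob}. Its holonomy lies in $GL(n,\HH)$. The
irreducible possibilities offered by the classification of Merkulov
and Schwachh\"ofer \cite{MS} are $GL(n,\HH)$, $SL(n,\HH)$ and
$Sp(p,q)$ with $p+q=n$. That classification is local. Verbitsky
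\cite[Section~3.1]{V1} raised the question of which groups occur as
the restricted holonomy of a \emph{compact} hypercomplex manifold,
with $SL(n,\HH)$ as the case of main interest.

The group $Sp(n)$ is realized by compact hyperK\"ahler manifolds.
Soldatenkov \cite{Sol} found $GL(2,\HH)$ on $SU(3)$, and Brienza,
Fowdar, Gentili and Vezzoni \cite{BFGV} found $GL(6,\HH)$ on $SU(5)$.

For $SL(n,\HH)$ the known results give inclusions. Ivanov and Petkov
\cite{IP} proved that the Obata holonomy of an HKT manifold lies in
$SL(n,\HH)$ precisely when the Lee form is exact, and that the
restricted holonomy does so precisely when the Lee form is closed.
Compact manifolds with holonomy inside $SL(n,\HH)$ include the
hypercomplex nilmanifolds \cite{BDV} and Swann's twists \cite{Sw}. On
2-step nilmanifolds the holonomy algebra is abelian \cite{ABB}.
Several series of compact Lie groups have restricted holonomy inside
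$SL(n,\HH)$, but they have parallel subbundles \cite{BFGV}. We know of
no compact example in the literature with $n\ge2$ for which the
inclusion is an equality.

The natural metrics in this geometry are the balanced HKT metrics,
which play the part of Calabi--Yau metrics \cite{V2}. They solve the
quaternionic Monge--Amp\`ere equation of Alesker and Verbitsky
\cite{AV}; see \cite{DS} for its solution on hyperK\"ahler manifolds.

In this paper we show that $SL(n,\HH)$ is the restricted holonomy of a
compact hypercomplex manifold for every $n\ge2$, and that the manifold
can be chosen to be HKT. It is the quotient by a dilation of a
balanced HKT cone with smooth compact link and holonomy exactly
$SL(n,\HH)$ (Theorem~\ref{main} and Corollary~\ref{maincor}). The link
is thus a quaternionic counterpart of a Sasaki--Einstein manifold
whose cone has full holonomy. The same method realizes $Sp(n-1,1)$
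(Theorem~\ref{lor}).

The cones are obtained by Joyce's hypercomplex quotient \cite{J1},
whose HKT version is due to Grantcharov, Papadopoulos and Poon
\cite{GPP}. We use two freedoms that a hyperK\"ahler quotient lacks.
For $n\ge4$ the group contains dilations. The resulting compact
manifolds are homogeneous, of the kind built in \cite{J2}, and the
balanced metric is explicit. For $n=2,3$ the moment map is varied
independently of the action, starting from a toric 3-Sasakian manifold
of the kind built in \cite{BGMR,BGM}, and the Monge--Amp\`ere equation
is solved by perturbation. The main work is the determination of the
holonomy, for which we do not need \cite{MS}.

\begin{rmrk}
The Lee forms of our compact manifolds are closed but not exact, and
the full holonomy group contains a dilation. We do not decide whether
a compact HKT manifold with exact Lee form can have holonomy equal to
$SL(n,\HH)$, and we do not prove the Alesker--Verbitsky conjecture.
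The groups $Sp(p,q)$ with $p,q\ge2$ are not treated.
\end{rmrk}

\section{HKT manifolds and hypercomplex cones}

Throughout, $J_1,J_2,J_3=J_1J_2$ are the complex structures of a
hypercomplex manifold of dimension $4n$, and $J_0=id$. The Obata
connection is denoted by $\nabla$ and its curvature by
$R=[\nabla,\nabla]-\nabla_{[\ ,\ ]}$. We write $Hol$ and $Hol^0$ for
its holonomy and restricted holonomy groups. Tangent spaces are right
$\HH$-modules, with $J_1v=-v\qi$, $J_2v=-v\qj$, $J_3v=-v\qk$. The
group $SL(n,\HH)$ consists of the elements of $GL(n,\HH)$ with real
determinant one. Hence $Hol\subset SL(n,\HH)$ means that there is a
parallel real volume form.

\subsection{HKT potentials}
A hyperhermitian metric $g$, with fundamental forms
$F_s=g(\cdot,J_s\cdot)$, is HKT if $J_1dF_1=J_2dF_2=J_3dF_3$.
Equivalently, the $(2,0)$-part of $F_2$ with respect to $J_1$ is
$\partial$-closed \cite{GP}. For a real function $f$ put
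\begin{equation}\label{gf}
g_f(X,Y)=\sum_{s=0}^3(\nabla df)(J_sX,J_sY).
\end{equation}
If $X,Y$ have type $(1,0)$ for $J_1$, then
$g_f(X,J_2Y)=2\,d(df\circ J_2)(X,Y)$. This gives the well known fact
that $g_f$ is an HKT metric whenever it is positive definite.

\subsection{The Lee form and the volume}
The three hermitian structures of an HKT metric $g$ share one Lee form
$\theta$, and $g$ is \emph{balanced} if $\theta=0$. By
\cite[Proposition~3.1 and Lemma~3.2]{IP}, the difference between
$\nabla_X$ and the metric connection with skew torsion has trace
$-2\theta(X)$. Thus $\nabla\vol_g=2\theta\otimes\vol_g$. If $\nu$ is a
parallel volume form, it follows that
\begin{equation}\label{lee}
\theta=\tfrac12\,d\log|\vol_g/\nu|.
\end{equation}
In particular, $g_f$ is balanced exactly when $\vol_{g_f}/\nu$ is
constant. This is the quaternionic Monge--Amp\`ere equation.

\subsection{Cones and their compact quotients}
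By an \emph{HKT cone} $(C,\rho)$ we mean a connected hypercomplex
manifold $C$ with a smooth function $\rho>0$ and an action
$\lambda\mapsto\delta_\lambda$ of $\RR_+$ by hypercomplex
automorphisms, such that
\begin{itemize}
\item[a)] the generator $\Eu$ of the action satisfies $\nabla\Eu=id$;
\item[b)] $\rho\circ\delta_\lambda=\lambda^2\rho$, and the link
$\{\rho=1\}$ is compact;
\item[c)] $g_{\log\rho}$ is positive definite.
\end{itemize}
Since $g_\rho\ge\rho\,g_{\log\rho}$, both $g_\rho$ and $g_{\log\rho}$
are HKT metrics. We call the cone \emph{balanced} if $g_\rho$ is
balanced. HKT metrics with such a homothety, and the passage from
$\rho$ to $\log\rho$, are studied in \cite{PS,OPS}.

\begin{lemma}\label{quot}
Let $(C,\rho)$ be an HKT cone with a parallel volume form, let
$\lambda>1$, and put $M=C/\langle\delta_\lambda\rangle$. Then $M$ is
compact, and $g_{\log\rho}$ descends to an HKT metric on $M$ whose Lee
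form is closed and not exact. Moreover
$Hol(M)=\lambda^{\ZZ}\cdot Hol(C)$ and $Hol^0(M)=Hol^0(C)$.
\end{lemma}
\begin{proof}
By b), $M$ is the product of the link with a circle and $d\log\rho$ is
invariant, so $g_{\log\rho}$ descends. By a), $\delta_\lambda$
multiplies the parallel volume form by $\lambda^{4n}$. Hence
\eqref{lee} shows that $\theta$ is closed with period $-2n\log\lambda$
on the circle. A vector field $Y$ commuting with $\Eu$ satisfies
$\nabla_\Eu Y=Y$, so parallel transport around the circle is
$\lambda^{-1}id$. The statement on the holonomy follows.
\end{proof}

Our main result is the following.

\begin{thrm}\label{main}
For every $n\ge2$ there is a balanced HKT cone $(C,\rho)$ of dimension
$4n$ with $Hol(C)=SL(n,\HH)$.
\end{thrm}

Lemma~\ref{quot} then gives

\begin{cor}\label{maincor}
For every $n\ge2$ and $\lambda>1$ there is a compact HKT manifold $M$
of dimension $4n$, with closed Lee form, such that
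\[
Hol^0(M)=SL(n,\HH),\qquad Hol(M)=\lambda^{\ZZ}\cdot SL(n,\HH).
\]
It also carries a hyperhermitian metric, namely $\rho^{-1}g_\rho$,
which is locally conformal to a balanced HKT metric.
\end{cor}

\section{Proof of the main theorem}

We describe a class of quotients, compute their curvature and derive a
criterion for large holonomy. The criterion is then applied to two
families.

\subsection{The quotient construction}
Let $e_1,\dots,e_d$ be the standard basis of $\HH^d$, and let
$\langle v,w\rangle=\sum\bar v_lw_l$. Divide $\{1,\dots,d\}$ into
blocks $B_\alpha$, and write $q=\sum q^\alpha$ for the corresponding
decomposition of $q\in\HH^d$. Choose proper subspaces
$\fa_\alpha\subset\RR^{B_\alpha}$ and put
\[
\fa=\bigoplus\fa_\alpha,\qquad n_\alpha=|B_\alpha|-\dim\fa_\alpha,
\qquad n=\sum n_\alpha.
\]
Define a form on $\HH^d$ with values in $\fa^*\otimes\HH$ by
\[
S(v,w)(a)=\sum_l a_l\,\bar v_l\,\qi\,w_l,\qquad a\in\fa.
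\]
It satisfies $S(vx,wy)=\bar xS(v,w)y$ for $x,y\in\HH$, and
$S(w,v)=-\overline{S(v,w)}$. Let
\[
U=\{q:\ q^\alpha\ne0\text{ for all }\alpha\},\qquad
Z=\{q\in U:\ S(q,q)=0\}.
\]

Let $\mathbb D$ be the group of invertible complex diagonal matrices
whose entries have a common modulus $\lambda_\alpha$ on each block
$B_\alpha$. It acts on $\HH^d$ from the left and multiplies the
$\fa_\alpha^*$-component of $S$ by $\lambda_\alpha^2$. In particular
it preserves $Z$. Let $G\subset\mathbb D$ be a closed connected
subgroup with Lie algebra $\fg\subset\CC^d$. For $q\in Z$ and
$\xi\in\fg$ the element $N_q(\xi)=S(q,\xi q)$ is real. Indeed, if
$\xi_l=\xi'_l+\qi\xi''_l$, then $\xi'$ is constant on blocks, so
\begin{equation}\label{N}
N_q(\xi)(a)=-\sum_l a_l\,\xi_l''\,|q_l|^2.
\end{equation}
We call these data \emph{admissible} if
\begin{itemize}
\item[(A1)] $N_q:\fg\to\fa^*$ is an isomorphism for every $q\in Z$;
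\item[(A2)] $Z$ is non-empty and connected, and $G$ acts freely on it;
\item[(A3)] the image of $G$ under $(\lambda_\alpha)$ is the whole
group $\{\prod\lambda_\alpha^{n_\alpha}=1\}$.
\end{itemize}

Assume this, and put $\sigma=N_q^{-1}S$, a form with values in
$\fg\otimes\HH$ depending on $q\in Z$. Let $\fg\otimes\HH$ act on
$\HH^d$ by $(\xi\otimes x)\cdot v=\xi vx$. Since
$\sigma(q,\xi qx)=\xi\otimes x$, we have a splitting into quaternionic
subspaces
\[
\HH^d=E_q\oplus V_q,\qquad E_q=\{v:\ S(q,v)=0\},\qquad
V_q=(\fg\otimes\HH)\cdot q.
\]
The projection onto $E_q$ is $Pv=v-\sigma(q,v)\cdot q$.

The differential of $q\mapsto S(q,q)\in\fa^*\otimes\im\HH$ is
$2\im S(q,\cdot)$, which is onto. So $Z$ is smooth and
$T_qZ=E_q\oplus\fg q$. The group $\mathbb D$ acts properly on $U$.
Therefore $C=Z/G$ is a manifold of dimension $4n$. We identify its
vector fields with the sections of $E$ satisfying
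$Y(\gamma q)=\gamma Y(q)$ for $\gamma\in G$. The flat derivative of
$\HH^d$ is denoted by $D$.

\begin{prop}\label{cone}
For admissible data the quaternionic structure of $E$ makes $C$ a
hypercomplex manifold, with the following properties.
\begin{itemize}
\item[a)] The Obata connection is $\nabla_XY=PD_XY$, and
\begin{equation}\label{curv}
R(X,Y)W=P\big[\sigma(Y,W)\cdot X-\sigma(X,W)\cdot Y
-2\re\sigma(X,Y)\cdot W\big].
\end{equation}
\item[b)] There is a parallel volume form $\nu$. The group $\mathbb D$
acts on $C$ by hypercomplex automorphisms and multiplies $\nu$ by
$\prod\lambda_\alpha^{4n_\alpha}$.
\item[c)] With $\rho_0=\prod|q^\alpha|^{2n_\alpha/n}$ and
$\delta_\lambda q=\lambda q$, the pair $(C,\rho_0)$ is an HKT cone.
\end{itemize}
\end{prop}
\begin{proof}
a) The connection $\nabla=PD$ is $G$-equivariant and $\HH$-linear. It
is torsion-free because $P$ restricts on $TZ$ to the projection along
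the orbits. Hence the almost complex structures are integrable and
$\nabla$ is their Obata connection. Differentiating $S(q,Y)=0$ gives
\begin{equation}\label{gauss}
D_XY=\nabla_XY-\sigma(X,Y)\cdot q.
\end{equation}
Consequently
$PD_XD_YW=\nabla_X\nabla_YW-P(\sigma(Y,W)\cdot X)$, and the vertical
part of the bracket $[X,Y]$ on $Z$ is $-2\re\sigma(X,Y)\cdot q$.
Equivariance gives $D_{\xi q}W=\xi W$ for $\xi\in\fg$. Substituting
these three facts into $P([D_X,D_Y]-D_{[X,Y]})W=0$ yields
\eqref{curv}.

b) Let $\xi_1,\dots,\xi_k$ be a basis of $\fg$. The vectors
$\xi_bq,\xi_bq\qi,\xi_bq\qj,\xi_bq\qk$ form a real frame of $V$; let
$\Xi$ be their exterior product. In a direction $X\in E$, the
connection induced by $D$ on $V$ has, in this frame, the trace
\[
4\operatorname{tr}\big(\fg\ni\xi\mapsto N^{-1}\re S(q,\xi X)\big).
\]
As $\xi+\bar\xi$ is constant on blocks and $S(q,X)=0$, we have
\[
\re S(X,\xi q)=-\re S(q,\bar\xi X)=\re S(q,\xi X).
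\]
Hence $(XN)(\xi)=2\re S(q,\xi X)$, and the trace equals
$2X\log|\det N|$. So $|\det N|^{-2}\Xi$ is parallel along $E$.
Contracting it with the Euclidean volume form gives a volume form
$\nu$ on $E$ that is parallel along $E$.

An element of $\mathbb D$ commutes with $G$, is $\HH$-linear, and
preserves $E$ and $\Xi$. It multiplies the Euclidean volume by
$\prod\lambda_\alpha^{4|B_\alpha|}$ and $\det N$ by
$\prod\lambda_\alpha^{2\dim\fa_\alpha}$. It therefore multiplies $\nu$
by $\prod\lambda_\alpha^{4n_\alpha}$. By (A3), $\nu$ descends to $C$.

c) The field $\Eu=q$ is a section of $E$ with $\nabla\Eu=id$. By (A3),
$\rho_0$ is $G$-invariant, and every orbit in $\{\rho_0=1\}$ meets the
compact set where all $|q^\alpha|=1$. For a $G$-invariant function $f$
on $U$, equation \eqref{gauss} gives
\[
(\nabla df)(X,X)=D^2f(X,X)-df(\sigma(X,X)\cdot q).
\]
Since $\sum_s\sigma(J_sX,J_sX)=4\re\sigma(X,X)=0$, the tensor $g_f$ of
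$C$ is the restriction to $E$ of the tensor $g_f$ of $U$. Finally,
$\log\rho_0$ is a positive combination of the functions
$\log|q^\alpha|^2$, and on $\HH^m\setminus\{0\}$ we have
\[
g_{\log|q|^2}(v,v)=\frac{8|v|^2}{|q|^2}
-\frac{4|\langle q,v\rangle|^2}{|q|^4}\ge\frac{4|v|^2}{|q|^2}.
\qedhere
\]
\end{proof}

\subsection{The holonomy algebra}
We need one algebraic fact. For a non-degenerate quaternionic
hermitian form $h$, let $\mathfrak{sp}(h)$ be the Lie algebra of
$\HH$-linear endomorphisms that are skew for $h$.

\begin{lemma}\label{alg}
Let $n\ge2$ and $\HH^n=\HH\oplus E'$. Let
$\fh\subset\mathfrak{sl}(n,\HH)$ be a Lie subalgebra which preserves
no proper non-zero quaternionic subspace and contains
$\mathfrak s=\{\diag(x,0):x\in\im\HH\}$. Then either
$\fh=\mathfrak{sl}(n,\HH)$, or $\fh=\mathfrak{sp}(h)$ for a
non-degenerate hermitian form $h$.
\end{lemma}
\begin{proof}
Write an off-diagonal endomorphism as $(u,\varphi)$, where $u\in E'$
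and $\varphi\in E'^*=\operatorname{Hom}_\HH(E',\HH)$. Then
\begin{equation}\label{br}
\begin{aligned}
{}[\diag(a,A),(u,\varphi)]&=(Au-ua,\ a\varphi-\varphi A),\\
[(u,\varphi),(u',\varphi')]&=
\diag(\varphi u'-\varphi'u,\ u\varphi'-u'\varphi).
\end{aligned}
\end{equation}
Decomposing into isotypic components under $\mathfrak s$, we get
$\fh=\mathfrak s\oplus\fh_0\oplus\fh_1$. Here $\fh_0$ consists of
elements $\diag(a,A)$ with $a$ real, and $\fh_1$ is off-diagonal.

The projections of $\fh_1$ to $E'$ and to $E'^*$ are quaternionic
subspaces, by \eqref{br} applied to $\mathfrak s$. The sum of $\HH$
and the first projection is $\fh$-invariant. So is the annihilator in
$E'$ of the second projection. Hence both projections are onto.

Suppose first that $\fh_1$ contains some $(0,\varphi)\ne0$. Choose
$(u,\psi)\in\fh_1$ with $\varphi(u)=1$. By \eqref{br},
$\diag(-1,u\varphi)\in\fh$. Its adjoint action has eigenvalues in
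$\{1,2\}$ on $E'$ and in $\{-1,-2\}$ on $E'^*$. Thus $\fh_1$ is the
sum of its two projections, so it contains all off-diagonal elements.
These generate an ideal of the simple algebra $\mathfrak{sl}(n,\HH)$,
and so $\fh=\mathfrak{sl}(n,\HH)$.

Otherwise $\fh_1=\{(u,-b(u,\cdot)):u\in E'\}$ for a non-degenerate
form $b$. Invariance under $\mathfrak s$ gives
$b(ux,vy)=\bar xb(u,v)y$. By \eqref{br}, every $\diag(a,A)\in\fh$
satisfies
\begin{equation}\label{conf}
b(Av,w)+b(v,Aw)=2(\re a)\,b(v,w).
\end{equation}
Fix $u$, and put $c=b(u,u)$ and $x=\im c$. The bracket of the elements
of $\fh_1$ given by $u$ and $ux$ has $a=-(cx+xc)$ and $Au=2uxc$. For
this element, \eqref{conf} with $v=w=u$ reads $4x^2c=-4x^2c$. Hence
$x=0$. So $b(u,u)$ is real for all $u$, and $b$ is hermitian by
polarization.

Put $h((x,v),(y,w))=\bar xy+b(v,w)$. Then $\fh_1$ is the off-diagonal
part of the simple algebra $\mathfrak{sp}(h)$, and it generates that
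algebra. By \eqref{conf}, $\fh_0\subset\RR\,id+\mathfrak{sp}(h)$.
Since $\fh$ is trace-free, $\fh=\mathfrak{sp}(h)$.
\end{proof}

We check the hypotheses of the lemma at a point with many zero
coordinates. For $q\in Z$ let $L=\{l:q_l=0\}$. The lines $e_l\HH$ with
$l\in L$, and the lines $q^\alpha\HH$, all lie in $E_q$. For $l\in L$
define $\xi^l\in\fg$ by $N_q(\xi^l)(a)=a_l$. Then
\begin{equation}\label{xil}
\sigma(e_ly,w)=\xi^l\otimes\bar y\,\qi\,w_l .
\end{equation}
We write $\xi^l_m\in\CC$ for the $m$-th diagonal entry of $\xi^l$.

\begin{prop}\label{crit}
Take admissible data with $n\ge2$, and suppose that at some $q\in Z$
\begin{itemize}
\item[a)] $L$ meets every block, and $E_q=\bigoplus_{l\in L}e_l\HH
\oplus Q$, where $Q=\bigoplus_\alpha q^\alpha\HH$;
\item[b)] $\xi^l_m\ne0$ for all $l,m\in L$;
\item[c)] the vectors $P((\xi^l)^2q)$, $l\in L$, span $Q$ over $\HH$.
\end{itemize}
Then the holonomy algebra $\fh$ of $C$ at $q$ is
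$\mathfrak{sl}(n,\HH)$ or $\mathfrak{sp}(h)$. In the second case
$h(e_l,e_l)\ne0$ for all $l\in L$.
\end{prop}
\begin{proof}
The algebra $\fh$ is trace-free by Proposition~\ref{cone}, and it
contains the values of $R$ and $\nabla R$. From \eqref{curv} and
\eqref{xil}, for $l\in L$ and $y\in\CC\qj$ we get
\begin{equation}\label{R1}
R(e_l,e_ly)W=-2e_l\,\xi^l_l\,y\,\qi\,W_l .
\end{equation}
For distinct $l,m\in L$ we get
\begin{equation}\label{R2}
R(e_l,e_m)e_m=e_l\,\xi^m_l\,\qi .
\end{equation}
By b), the maps \eqref{R1} and their brackets give all maps
$W\mapsto e_lxW_l$ with $x\in\im\HH$. So $\fh$ contains a copy of
$\mathfrak s$ for each $l\in L$. For any invariant hermitian form,
$e_l$ is then orthogonal to the hyperplane $\{W_l=0\}$. This proves
the last assertion. By Lemma~\ref{alg}, it remains to prove
irreducibility.

Fix $l\in L\cap B_\beta$ and put $\eta=\xi^l$. We claim that, for
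$W=e_lz+\sum q^\alpha c_\alpha$ with $z,c_\alpha\in\HH$,
\begin{equation}\label{dR}
(\nabla_{e_l}R)(e_l,e_l\qj)W
=2P(\eta^2q)\,\qj z-2e_l\,\eta_l\,\qk\,c_\beta .
\end{equation}
Let $X=e_l$. Extend $Y_1=e_l$, $Y_2=e_l\qj$ and $W$ to vector fields
on $C$ with zero covariant derivative at $q$. By \eqref{gauss} and
\eqref{xil}, at $q$ we have
\[
D_XY_1=-\eta q\,\qi,\qquad D_XY_2=-\eta q\,\qk,\qquad
D_XW=-\eta q\,\qi z.
\]
The $l$-th coordinate of $\eta q$ is zero, and $XN=0$ by \eqref{N}.
For $a\in\fa_\alpha$ we have
$S(\eta q,W)(a)=S(\eta q,q)(a)c_\alpha=-a_lc_\alpha$, which vanishes
unless $\alpha=\beta$. Thus $\sigma(\eta q,W)=-\eta\otimes c_\beta$.
It follows that
\begin{gather*}
X\sigma(Y_1,W)=-\eta\otimes\qi c_\beta,\qquad
X\sigma(Y_2,W)=-\eta\otimes\qk c_\beta,\qquad X\sigma(Y_1,Y_2)=0,\\
\sigma(Y_1,W)=\eta\otimes\qi z,\qquad
\sigma(Y_2,W)=\eta\otimes\qk z,\qquad \re\sigma(Y_1,Y_2)=0.
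\end{gather*}
Write $R(Y_1,Y_2)W=P\Theta$, where $\Theta$ is the expression in
brackets in \eqref{curv}. At $q$ we have $\Theta\in e_l\HH\subset
E_q$, so $\nabla_X(P\Theta)=PD_X\Theta$. The formulas above give
\[
D_X\Theta=-e_l\eta_l\qk c_\beta+e_l\eta_l\qj\qi c_\beta
-\eta^2q\,\qi\qk z+\eta^2q\,\qk\qi z,
\]
which proves \eqref{dR}.

Now let $F\ne0$ be an $\fh$-invariant quaternionic subspace of $E_q$.
Since $L$ meets every block, \eqref{dR} with $z=0$ shows that $F$ is
not contained in $Q$. Hence some $W\in F$ has $W_m\ne0$ for some
$m\in L$. Then $e_m\in F$ by \eqref{R1}, and $e_l\in F$ for all
$l\in L$ by \eqref{R2}. Finally, \eqref{dR} with $W=e_l$ and c) give
$Q\subset F$. Thus $F=E_q$.
\end{proof}

If $\fh=\mathfrak{sp}(h)$, then $h$ extends to a parallel form on the
universal cover $\widetilde C$. It is the only parallel hermitian form
up to a real factor. Therefore every vector field $X$ on $C$
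preserving the hypercomplex structure satisfies
\begin{equation}\label{hom}
\mathcal L_Xh=c\,h\quad\text{for a real constant }c.
\end{equation}

We shall also use the following description. For $q=z+w\qj$ with
$z,w\in\CC^m$ one has
\begin{equation}\label{stiefel}
\sum\bar q_l\qi q_l=\qi(|z|^2-|w|^2)
+2\qi\Big(\sum\bar z_lw_l\Big)\qj .
\end{equation}
So, for $m\ge2$, the non-zero solutions of $\sum\bar q_l\qi q_l=0$
form a single orbit of the connected group $\RR_+\times U(m)$.

\subsection{Proof of Theorem~\ref{main} for $n\ge4$}
Take two blocks, of sizes $3$ and $n-1$, and let each $\fa_\alpha$ be
spanned by $(1,\dots,1)$. Then $n_1=2$ and $n_2=n-2$. Write a matrix
that is scalar on each block as a pair of complex numbers. Let $\fg$
be spanned by
\[
\xi_1=(\qi+n_2,\ -n_1),\qquad \xi_2=(n_2,\ \qi-n_1).
\]
The group $G=\exp\fg$ is closed, being the product of the circle
$\exp\RR(\xi_1-\xi_2)$ and the closed line $\exp\RR\xi_1$. It
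satisfies (A3) and acts freely on $U$. By \eqref{stiefel}, the group
\[
\mathcal G=\RR_+^2\times U(3)\times U(n-1)
\]
is transitive on $Z$, so $Z$ is connected. By \eqref{N},
$N_q=-\diag(|q^1|^2,|q^2|^2)$. The data are therefore admissible.

Choose $q$ with $q^\alpha=(1,\qj,0,\dots,0)/\sqrt2$ in both blocks.
Then $|L|=n-2$ and condition a) of Proposition~\ref{crit} holds. We
have $\xi^l=-\xi_\alpha$ for $l\in L\cap B_\alpha$, which gives b). On
vectors $z_1q^1+z_2q^2$, with $z_\alpha=x_\alpha+\qi y_\alpha\in\CC$,
the projection $P$ acts by
\[
(z_1,z_2)\longmapsto(x_1,x_2)-(y_1+y_2)(n_2,-n_1).
\]
Hence
\begin{align*}
P(\xi_1^2q)&=-(1+n_2^2)\,q^1+(n_1^2+2n_1n_2)\,q^2,\\
P(\xi_2^2q)&=(n_2^2+2n_1n_2)\,q^1-(1+n_1^2)\,q^2.
\end{align*}
These vectors are independent because $2n_1n_2>1$. So c) holds.

Suppose that $\fh=\mathfrak{sp}(h)$. The vector field $X=q^1$ comes
from $\mathbb D$, so it satisfies \eqref{hom}. For $l\in L\cap B_1$ we
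have $\nabla_{e_l}X=e_l$, and evaluating \eqref{hom} on $(e_l,e_l)$
gives $c=2$. For $m\in L\cap B_2$ we have $\nabla_{e_m}X=0$, which
gives $c=0$. This contradiction shows that
$\fh=\mathfrak{sl}(n,\HH)$. Since $\nu$ is parallel,
$Hol(C)=SL(n,\HH)$.

It remains to see that $(C,\rho_0)$ is balanced. The group
$\mathcal G$ commutes with $G$ and preserves $E$, so it acts
transitively on $C$ by hypercomplex automorphisms. Its unitary factors
preserve $\rho_0$ and $\nu$. An element
$(\lambda_1,\lambda_2)\in\RR_+^2$ multiplies $g_{\rho_0}$ by
$\prod\lambda_\alpha^{2n_\alpha/n}$. It therefore multiplies
$\vol_{g_{\rho_0}}$ by $\prod\lambda_\alpha^{4n_\alpha}$, which is the
factor by which it multiplies $\nu$. Hence $\vol_{g_{\rho_0}}/\nu$ is
constant, and $\theta=0$ by \eqref{lee}. \qed

\subsection{The holonomy for $n=2,3$}
Now take a single block of size $d=n+2$. Let $p_1,\dots,p_d$ be the
first $d$ of the vectors
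\[
(1,0),\quad(0,1),\quad(1,1),\quad(1,-1),\quad(1,2).
\]
For $t>0$ put $b_4=(1,-t)$, and $b_l=p_l$ for $l\ne4$. Set
\[
\fg=\{(\qi\,p_l\cdot y)_l:\ y\in\RR^2\},\qquad
\fa=\{(b_l\cdot y)_l:\ y\in\RR^2\}.
\]
Then $G=\exp\fg$ is a 2-torus. We denote the quotient by $C_t$.

\begin{prop}\label{tor}
These data are admissible. The holonomy algebra of $C_t$ is
irreducible for all $t>0$, and $Hol(C_t)=SL(n,\HH)$ for $t\ne1$.
\end{prop}
\begin{proof}
Put $x_l=\bar q_l\qi q_l$ and $K=\{c\in\RR^d:\sum c_lb_l=0\}$. The map
$x=(x_l):\HH^d\to\RR^d\otimes\im\HH$ is proper and surjective, with
connected fibres. The set $Z$ is the preimage of
$(K\otimes\im\HH)\setminus\{0\}$, so it is connected. The $b_l$ are
pairwise independent, so every point of $Z$ has at least three
non-zero coordinates. Any three of the $p_l$ include a basis of
$\ZZ^2$, so $G$ acts freely. By \eqref{N} and the Cauchy--Binet
formula,
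\[
\det N_q=\sum_{l<m}|q_l|^2|q_m|^2\det(b_l,b_m)\det(p_l,p_m).
\]
Each product of determinants is positive for $t>0$, which gives (A1).
Condition (A3) is clear.

Take $q=(1,1,\qj,0,\dots,0)$. Condition a) of Proposition~\ref{crit}
holds, $N_q=-\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$,
and
\[
\xi^4_4=-(1+t)\qi,\qquad \xi^4_5=t\qi,\qquad \xi^5_4=\qi,\qquad
\xi^5_5=-2\qi.
\]
Only the first entry occurs when $n=2$. This gives b). At this point
$\langle q,V_q\rangle=0$, whereas
$\langle q,(\xi^4)^2q\rangle=-|\xi^4q|^2\ne0$. So $P((\xi^4)^2q)$ is
non-zero. Its coordinates in $L$ vanish, so it spans $q\HH$. Thus c)
holds, and $\fh$ is $\mathfrak{sl}(n,\HH)$ or $\mathfrak{sp}(h)$.

Suppose that $\fh=\mathfrak{sp}(h)$. We show that $t=1$, working on
$\widetilde C_t$. The fields $X_m=P(e_m\qi q_m)$ generate the action
of the diagonal torus. They commute with each other and with $\Eu$.
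They preserve $\nu$, so by \eqref{hom} they preserve $h$ and the
closed $\im\HH$-valued 2-form $\omega=\im h$. Hence the 1-forms
$\omega(X_m,\cdot)$ are closed and the functions $\omega(X_m,X_l)$ are
constant. These functions vanish because
$\mathcal L_\Eu\omega=2\omega$. So $h(X_m,X_l)$ is real.

Define an $\HH$-linear map $\beta:E\to K\otimes\HH$ by
$\beta(Y)_l=\bar q_l\qi Y_l$. Then $dx=2\im\beta$. Let
$O\subset\widetilde C_t$ be the set where all $q_l$ are non-zero. It
is dense and connected, since each set $\{q_l=0\}$ is a submanifold of
codimension four. On $O$ the map $\beta$ is an isomorphism. It takes
the real span of the $X_m$, which has dimension $d-2=n$, onto $K$.
Therefore
\begin{equation}\label{phi}
h(X_m,\cdot)=\varphi_m\circ\beta
\end{equation}
for smooth functions $\varphi_m:O\to K^*$.

Choose a basis of $K$, and let $x^r_s$, $1\le r\le n$, $1\le s\le3$,
be the real components of $x$. Their differentials are independent on
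$O$. As $\omega(X_m,\cdot)$ is closed, we have
$\sum_rd\varphi_{m,r}\wedge dx^r_s=0$ for each $s$. By Cartan's lemma,
$d\varphi_{m,r}$ lies in the span of $dx^1_s,\dots,dx^n_s$ for each
$s$, so it vanishes. Thus $\varphi_m$ is constant, and \eqref{phi}
holds on all of $\widetilde C_t$ by continuity.

Since $d-1\ge3$ and the $b_l$ are pairwise independent, there is a
point where $q_m$ is the only zero coordinate. There $X_m=0$ and
$\beta(E)=\{c\in K\otimes\HH:c_m=0\}$. Hence
$\varphi_m(c)=\kappa_mc_m$ for a real number $\kappa_m$. It is
non-zero because $X_m$ does not vanish identically.

For $y\in\RR^2$ we have $\sum_m(p_m\cdot y)X_m=0$. So the functional
$c\mapsto\sum_m\kappa_m(p_m\cdot y)c_m$ vanishes on $K$. This means
that $Ab_m=\kappa_mp_m$ for all $m$, for one real $2\times2$ matrix
$A$. The vectors $p_1,p_2,p_3$ are eigenvectors of $A$, so $A$ is a
non-zero scalar. Then $b_4$ is parallel to $p_4$, that is, $t=1$.
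\end{proof}

\subsection{Proof of Theorem~\ref{main} for $n=2,3$}
For $t=1$ the spaces $E$ and $V$ are orthogonal. The Euclidean metric
then induces a parallel metric $g$ on $C_1$. So $(C_1,g)$ is a
hyperK\"ahler cone with radius $r=|q|$ over the compact manifold
$\Sigma=\{r=1\}$, and $g_{\rho_0}=8g$.

Right multiplication gives an action of $Sp(1)$ on every $C_t$,
generated by the fields $J_s\Eu$. It preserves $\nabla$, $\nu$ and
$r$, and it rotates the $J_s$. Hence $g_f$ is $Sp(1)$-invariant
whenever $f$ is.

\begin{lemma}\label{ker}
An $Sp(1)$-invariant harmonic function $f$ on $(C_1,g)$ with
$\Eu f=2f$ is zero.
\end{lemma}
\begin{proof}
Put $B=\nabla df$ and $B'=\frac14g_f$. Then $B'$ is the orthogonal
projection of $B$ onto the tensors invariant under all $J_s$. The
tensor $B$ is divergence-free because $g$ is Ricci-flat and $f$ is
harmonic. For $s\ge1$, the divergence of $B(J_s\cdot,J_s\cdot)$ is a
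contraction of $df$ with $\sum_aR(v_a,J_sv_a)$, where $(v_a)$ is an
orthonormal frame. This sum vanishes on a hyperK\"ahler manifold. So
$B'$ is also divergence-free.

Differentiating $df(\Eu)=2f$, and $df(J_s\Eu)=0$ for $s\ge1$, we find
\[
B(J_sX,J_s\Eu)=df(X),\qquad s=0,1,2,3.
\]
Hence $(B-B')(\Eu,\cdot)=0$. The vector field dual to
$(B-B')(\operatorname{grad}f,\cdot)$ is therefore tangent to the level
sets of $r$. Its divergence is $|B-B'|^2$. Integration over
$\{1\le r\le2\}$ gives $B=B'$.

It follows that $\operatorname{grad}f$ preserves the $J_s$, and hence
preserves $\nabla$. Viewing $B$ as an endomorphism, we get
$\nabla_XB=R(X,\operatorname{grad}f)$. The left side is symmetric and
the right side is skew, so $B$ is parallel. By the irreducibility in
Proposition~\ref{tor}, $B$ is scalar. It is trace-free, so $B=0$ and
$2f=B(\Eu,\Eu)=0$.
\end{proof}

The links of the $C_t$ form a smooth family of compact
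$Sp(1)$-manifolds. By the equivariant version of Ehresmann's theorem
we may identify them with $\Sigma$, equivariantly and smoothly in $t$.
Extending by dilations, we identify $C_t$ with $C_1$. The function $r$
and the actions of $\RR_+$ and $Sp(1)$ are then independent of $t$.
The operator $f\mapsto g^t_f$ of \eqref{gf} and the parallel volume
form $\nu_t$ depend smoothly on $t$.

Fix $0<\varepsilon<1$. For an invariant function
$u\in C^{2,\varepsilon}(\Sigma)$ close to $1$, put
\[
\Psi(t,u)=\log\big|\vol_{g^t_{r^2u}}/\nu_t\big|.
\]
Both volume forms are homogeneous of degree $4n$. So $\Psi$ is a
smooth map into the invariant functions in
$C^{0,\varepsilon}(\Sigma)$. The function $\Psi(1,1)$ is constant. The
derivative of $\Psi$ in $u$ at $(1,1)$ is
\[
v\longmapsto\tfrac14\Delta_g(r^2v)=\tfrac14(\Delta_\Sigma+8n)v,
\qquad\Delta=\operatorname{tr}\nabla d.
\]
This operator is elliptic and self-adjoint, and it commutes with
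$Sp(1)$. By Lemma~\ref{ker} it is injective on invariant functions.
Hence it is an isomorphism between the two invariant H\"older spaces.

By the implicit function theorem, for $t$ near $1$ there are solutions
$u_t$ of $\Psi(t,u_t)=\Psi(1,1)$, with $u_t\to1$ in
$C^{2,\varepsilon}$ as $t\to1$. They are smooth by elliptic
regularity. Put $\rho_t=r^2u_t$. For $t$ near $1$ the
dilation-invariant tensor $g^t_{\log\rho_t}$ is positive definite,
because it is so for $t=1$ and $\Sigma$ is compact. Thus
$(C_t,\rho_t)$ is an HKT cone, and it is balanced by \eqref{lee}. For
$t\ne1$ its holonomy is $SL(n,\HH)$ by Proposition~\ref{tor}. This
proves Theorem~\ref{main}. \qed

\section{Pseudo-hyperK\"ahler cones}

The second alternative in Proposition~\ref{crit} also occurs with an
indefinite form. We obtain it from the weighted circle quotients of
Galicki and Lawson \cite{GL}, by giving one weight of the action the
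sign opposite to its coefficient in the moment map.

\begin{thrm}\label{lor}
For every $n\ge2$ there is an HKT cone of dimension $4n$ with holonomy
$Sp(n-1,1)$. Consequently there is a compact HKT manifold $M$, with
closed Lee form, such that $Hol^0(M)=Sp(n-1,1)$.
\end{thrm}
\begin{proof}
Take one block of size $n+1$, and let $\fa$ be spanned by
$(1,\dots,1)$. Let $p_1,\dots,p_n$ be distinct primes and let
$p_{n+1}=-1$. Let $G$ be the circle generated by $\xi=(\qi p_l)_l$.

By \eqref{stiefel}, $Z$ is connected. Its points have at least two
non-zero coordinates and the $p_l$ are pairwise coprime, so $G$ acts
freely. The equation $\sum\bar q_l\qi q_l=0$ and the triangle
inequality give $|q_{n+1}|^2\le\sum_{l\le n}|q_l|^2$. Therefore
\[
-N_q(\xi)=\sum_l p_l|q_l|^2\ge\sum_{l\le n}|q_l|^2>0,
\]
and the data are admissible.

Consider the $G$-invariant hermitian form
$h(v,w)=\sum p_l^{-1}\bar v_lw_l$, of signature $(n,1)$. We have
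\[
h(\xi q,v)=-S(q,v),\qquad h(\xi q,\xi q)=\sum_l p_l|q_l|^2>0.
\]
So $E_q$ is the $h$-orthogonal complement of the positive line $V_q$,
and $P$ is the $h$-orthogonal projection. Hence $h|_E$ is parallel for
$\nabla=PD$ and has signature $(n-1,1)$. Thus
$Hol(C)\subset Sp(n-1,1)$.

At $q=(1,\qj,0,\dots,0)$ condition a) of Proposition~\ref{crit} holds.
Each $\xi^l$ is a non-zero multiple of $\xi$, which gives b). We have
$h(q,V_q)=0$ and $h(q,\xi^2q)=-(p_1+p_2)\ne0$. So $P(\xi^2q)$ is a
non-zero vector of $q\HH$, which gives c). Proposition~\ref{crit} now
shows that $Hol(C)=Sp(n-1,1)$, and Lemma~\ref{quot} gives the compact
manifold.
\end{proof}

\begin{thebibliography}{BGMR}

\bibitem[AV]{AV} S. Alesker, M. Verbitsky, \emph{Quaternionic
Monge--Amp\`ere equation and Calabi problem for HKT-manifolds},
Israel J. Math. 176 (2010), 109--138.

\bibitem[ABB]{ABB} A. Andrada, M. L. Barberis, B. Brienza,
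\emph{Holonomy of the Obata connection on 2-step hypercomplex
nilmanifolds}, arXiv:2508.07889.

\bibitem[BDV]{BDV} M. L. Barberis, I. G. Dotti, M. Verbitsky,
\emph{Canonical bundles of complex nilmanifolds, with applications to
hypercomplex geometry}, Math. Res. Lett. 16 (2009), 331--347.

\bibitem[BGM]{BGM} C. P. Boyer, K. Galicki, B. M. Mann, \emph{A note
on smooth toral reductions of spheres}, Manuscripta Math. 95 (1998),
149--158.

\bibitem[BGMR]{BGMR} C. P. Boyer, K. Galicki, B. M. Mann, E. G. Rees,
\emph{Compact 3-Sasakian 7-manifolds with arbitrary second Betti
number}, Invent. Math. 131 (1998), 321--344.

\bibitem[BFGV]{BFGV} B. Brienza, U. Fowdar, G. Gentili, L. Vezzoni,
\emph{The holonomy of the Obata connection on Joyce hypercomplex
manifolds}, arXiv:2509.07722.

\bibitem[DS]{DS} S. Dinew, M. Sroka, \emph{On the Alesker--Verbitsky
conjecture on hyperK\"ahler manifolds}, arXiv:2105.09344.

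\bibitem[GL]{GL} K. Galicki, H. B. Lawson, \emph{Quaternionic
reduction and quaternionic orbifolds}, Math. Ann. 282 (1988), 1--21.

\bibitem[GPP]{GPP} G. Grantcharov, G. Papadopoulos, Y. S. Poon,
\emph{Reduction of HKT-structures}, arXiv:math/0201159.

\bibitem[GP]{GP} G. Grantcharov, Y. S. Poon, \emph{Geometry of
hyper-K\"ahler connections with torsion}, Comm. Math. Phys. 213
(2000), 19--37.

\bibitem[IP]{IP} S. Ivanov, A. Petkov, \emph{HKT manifolds with
holonomy $SL(n,H)$}, arXiv:1010.5052.

\bibitem[J1]{J1} D. Joyce, \emph{The hypercomplex quotient and the
quaternionic quotient}, Math. Ann. 290 (1991), 323--340.

\bibitem[J2]{J2} D. Joyce, \emph{Compact hypercomplex and quaternionic
manifolds}, J. Differential Geom. 35 (1992), 743--761.

\bibitem[MS]{MS} S. Merkulov, L. Schwachh\"ofer, \emph{Classification
of irreducible holonomies of torsion-free affine connections}, Ann. of
Math. 150 (1999), 77--149.

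\bibitem[Ob]{Ob} M. Obata, \emph{Affine connections on manifolds with
almost complex, quaternion or Hermitian structure}, Japan. J. Math. 26
(1956), 43--77.

\bibitem[OPS]{OPS} L. Ornea, Y. S. Poon, A. Swann, \emph{Potential
one-forms for hyperk\"ahler structures with torsion},
arXiv:math/0211427.

\bibitem[PS]{PS} Y. S. Poon, A. Swann, \emph{Superconformal symmetry
and hyperK\"ahler manifolds with torsion}, arXiv:math/0111276.

\bibitem[Sol]{Sol} A. Soldatenkov, \emph{Holonomy of the Obata
connection on $SU(3)$}, arXiv:1104.2085.

\bibitem[Sw]{Sw} A. Swann, \emph{Twisting Hermitian and hypercomplex
geometries}, Duke Math. J. 155 (2010), 403--431.

\bibitem[V1]{V1} M. Verbitsky, \emph{Hypercomplex manifolds with
trivial canonical bundle and their holonomy}, arXiv:math/0406537.

\bibitem[V2]{V2} M. Verbitsky, \emph{Balanced HKT metrics and strong
HKT metrics on hypercomplex manifolds}, Math. Res. Lett. 16 (2009),
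735--752.

\end{thebibliography}

\end{document}
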